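\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{theorem}{Theorem}{Theorems}
\crefname{claim}{Claim}{Claims}
\newenvironment{proofofclaim}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inn}{int}
\newcommand{\scr}[1]{\mathcal{#1}}
\newcommand{\co}[1]{\overline{#1}}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\Pos}{\mathbb{N}^{\geq 1}}
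\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf Coarse unbreakable tree-decompositions\\ and a coarse Tutte decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{8pt}

\begin{abstract}
In coarse graph theory, a separator of $k$ vertices is replaced by a separator covered by $k$ balls of radius $r$. Albrechtsen and Georgakopoulos [arXiv:2607.07030] and Balig\'acs, Bla\v{z}ej, Czy\.zewska, Pilipczuk, and Protopapas [arXiv:2607.07111] showed that every graph decomposes along such separators when $k=1$. The former asked for the case $k=2$, that is, for a coarse Tutte decomposition. We give a decomposition for every $k$. Its adhesion sets are covered by $O(k^3)$ balls of radius $O(k^4r)$, and no $k$ balls of radius $r$ can break a bag into two large parts. For $k=2$ we obtain the optimal numbers of balls, which solves the problem of Albrechtsen and Georgakopoulos. Here each adhesion set is covered by two balls of radius $O(r)$, and each bag is either coarsely $3$-connected or covered by three such balls.
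\end{abstract}

\section{Introduction}

Tree-decompositions are the standard way to record how a graph is assembled from highly connected parts. A \defn{tree-decomposition} of a graph $G$ consists of a tree $T$ and a set $B_t\subseteq V(G)$, called a \defn{bag}, for each $t\in V(T)$. Every edge of $G$ must have both ends in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \defn{adhesion sets} are the sets $B_t\cap B_{t'}$ with $tt'\in E(T)$.

Three such decompositions are in constant use. The block-cutvertex tree splits a graph along single vertices into its blocks. The decomposition of Tutte~\cite{Tutte} splits a block along pairs of vertices into $3$-connected parts and cycles. For general $k$, Cygan, Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh~\cite{Cygan2019} found a tree-decomposition with adhesion sets of bounded size whose bags are `unbreakable', meaning that no $k$ vertices split a bag into two large parts.

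None of these decompositions sees the large-scale shape of a graph. For example, replace each vertex of a long cycle by a huge clique, and join consecutive cliques completely. The result has no small separator, although from far away it is still a cycle. Coarse graph theory~\cite{GP} therefore measures a separator by the number of small balls needed to cover it.

A set $S\subseteq V(G)$ is \defn{$(k,r)$-centred} if it is contained in the union of at most $k$ balls of radius $r$ in $G$. A \defn{$(k,r)$-separation} of $G$ is a pair $(V_1,V_2)$ of sets with union $V(G)$, such that no edge joins $V_1\setminus V_2$ to $V_2\setminus V_1$ and such that $V_1\cap V_2$ is $(k,r)$-centred. A set $W\subseteq V(G)$ is \defn{$(k,r,R)$-inseparable} if, for every $(k,r)$-separation $(V_1,V_2)$, one of $W\cap V_1$ and $W\cap V_2$ lies entirely within distance $R$ of $V_1\cap V_2$. This is the coarse counterpart of $(k+1)$-connectivity.

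Albrechtsen and Georgakopoulos~\cite{AG} and Balig\'acs, Bla\v{z}ej, Czy\.zewska, Pilipczuk, and Protopapas~\cite{BBCPP} recently found a coarse block-cutvertex tree. Up to constants and wording, their result is as follows.

\begin{theorem}[\cite{AG,BBCPP}]
\label{known}
There is a constant $c$ such that for every $r\in\Pos$, every graph has a tree-decomposition whose adhesion sets are $(1,cr)$-centred and whose bags are $(1,r,cr)$-inseparable.
\end{theorem}

Does such a decomposition exist for separators made of more than one ball? To our knowledge this was open for every $k\geq2$. The first case is posed in \cite[Problem~1.3]{AG}: ``Find a coarse version of the Tutte decomposition.''

The usual proofs do not carry over. They rely on Menger's theorem, whose coarse analogue already fails for separators made of two balls~\cite{NSS}, or on repeatedly uncrossing separators. Each uncrossing of overlapping balls increases their radius, and the number of uncrossings is unbounded.

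Our first result gives a decomposition for every $k$, with polynomial bounds.

\begin{theorem}
\label{unbreakableMain}
Let $k,r\in\Pos$ and $R:=336k^4r$. Every graph $G$ has a tree-decomposition such that:
\begin{enumerate}
    \item every adhesion set is $(8k^3,R)$-centred, and
    \item for every bag $B$ and every $(k,r)$-separation $(V_1,V_2)$ of $G$, at least one of $B\cap V_1$ and $B\cap V_2$ is $(13k^3,R)$-centred.
\end{enumerate}
\end{theorem}

For $k=2$ we prove a much more precise statement, which solves the problem of Albrechtsen and Georgakopoulos.

\begin{theorem}
\label{tutteMain}
Let $r\in\Pos$ and $R:=2300r$. Every graph has a tree-decomposition such that:
\begin{enumerate}
    \item every adhesion set is $(2,R)$-centred,
    \item every bag is $(1,r,R)$-inseparable, and
    \item every bag is $(2,r,R)$-inseparable or $(3,R)$-centred.
\end{enumerate}
\end{theorem}

With $r=R=0$, these three conditions describe Tutte's decomposition with each cycle further cut into triangles, as in the split components of Hopcroft and Tarjan~\cite{HT}. Like that version, our decomposition is not canonical.

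The `triangles' in \cref{tutteMain} cannot be avoided. In a long cycle, every $(2,r,R)$-inseparable set has diameter $O(R)$, whereas every tree-decomposition has a bag of large diameter. Moreover, for $k\geq3$ one cannot ask that each bag be inseparable or covered by boundedly many balls. To see this, take a cubic graph of huge treewidth and subdivide each edge $10R$ times. Then every $(3,r,R)$-inseparable set has $O(R)$ vertices, as does every ball of radius $R$. This is why \cref{unbreakableMain}, like its classical counterpart, is stated in terms of unbreakability. Classically, adhesion sets of size $k$ suffice~\cite{Cygan2021}. We do not know whether $8k^3$ can be replaced by $k$ in \cref{unbreakableMain}.

The idea that makes \cref{unbreakableMain} possible is due to Distel~\cite{Distel}, who used it to characterise the graphs quasi-isometric to graphs of bounded treewidth. While moving down a tree-decomposition, he covers each bag by balls whose radii form an arithmetic progression, and he lets a ball grow only when a larger one is discarded. In \cref{SecStaggered} we adapt this idea to a setting where no tree-decomposition is given in advance.

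A related difficulty was overcome by Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{Abrishami}, who control growing radii with an exponential potential function. They show that if every vertex weighting of $G$ has a $(k,r)$-centred balanced separator, then $G$ has a tree-decomposition with $(O(k^2\log k),O(rk^2\log k))$-centred bags. \cref{unbreakableMain} makes no assumption on $G$. It implies their theorem with weaker bounds, since a balanced separator for many far-apart vertices of a bag would break that bag.

\section{Preliminaries}

All graphs are finite, and $\Pos$ is the set of positive integers. Let $G$ be a graph and $X\subseteq V(G)$. We write \defn{$\co{X}$} for $V(G)\setminus X$, and \defn{$N_G(X)$} for the set of vertices in $\co X$ with a neighbour in $X$. We write \defn{$N_G^s(X)$} for the set of vertices at distance at most $s$ from $X$. When the subscript is omitted, the graph is $G$. Distances and centred sets always refer to $G$. A set is \defn{connected} if it is nonempty and induces a connected subgraph, and we identify components with their vertex sets. Every ball $N^s(v)$ is connected.

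The \defn{boundary} $\partial X$ of $X$ consists of both ends of every edge between $X$ and $\co X$. So $\partial X=\partial\co X$, and a connected set that meets both $X$ and $\co X$ contains at least two vertices of $\partial X$. The boundaries of $X\cap X'$, $X\cup X'$ and $X\setminus X'$ are contained in $\partial X\cup\partial X'$. We call $X$ a \defn{$(k,s)$-side} if $\partial X\subseteq N^s(Y)$ for some set $Y$ of at most $k$ vertices. Once $Y$ is chosen, its elements are called the \defn{gates} of $X$.

The \defn{$s$-interior} of $X$ is $\inn_s(X):=\{v\in V(G):N^s(v)\subseteq X\}$. Note that $\inn_s(X\cap X')=\inn_s(X)\cap\inn_s(X')$.

Let $r\in\Pos$. If $(V_1,V_2)$ is a $(k,r)$-separation, then $V_1$, $V_1\setminus V_2$ and $V_2\setminus V_1$ are $(k,2r)$-sides, because their boundaries lie in $N^1(V_1\cap V_2)$. Taking $X:=V_1$ gives the following.

\begin{lemma}
\label{witness}
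Let $k,r,R\in\Pos$. If $W\subseteq V(G)$ is not $(k,r,R)$-inseparable, then there is a $(k,2r)$-side $X$ such that $W$ meets both $\inn_R(X)$ and $\inn_R(\co X)$.
\end{lemma}

We build all of our tree-decompositions from the root down, in the following standard way.

\begin{lemma}
\label{topDown}
Let $\scr R$ be a family of connected sets in a graph $H$. Suppose that each $C\in\scr R$ has a nonempty subset $W_C$ such that every component of $H[C\setminus W_C]$ is in $\scr R$. Let $W_0\subseteq V(H)$ be such that every component of $H-W_0$ is in $\scr R$. Then $H$ has a tree-decomposition in which one bag is $W_0$, every other bag is $N_H(C)\cup W_C$ for some $C\in\scr R$, and every adhesion set is $N_H(C)$ for some $C\in\scr R$.
\end{lemma}

\begin{proof}
By induction on $|C|$, for each $C\in\scr R$ we construct a tree-decomposition of $H[C\cup N_H(C)]$ with root bag $N_H(C)\cup W_C$. Join this bag to the roots of the decompositions for the components $Q$ of $H[C\setminus W_C]$. This is valid because $N_H(Q)\subseteq N_H(C)\cup W_C$, and the new adhesion sets are the sets $N_H(Q)$. Finally, join $W_0$ in the same way to the decompositions for the components of $H-W_0$.
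\end{proof}

\section{Staggered Covers}
\label{SecStaggered}

Suppose that an adhesion set $S$ is covered by a few balls, and that we move on into a side $X$. We would like to forget the balls whose centres are outside $X$. However, such a ball can still reach into $X$ through a gate; in the terminology of \cite{Distel}, it `leaks'. Covering the leak from the gate may take a slightly larger ball than the one we forgot. If this happens at every step, the radii grow without bound.

The remedy is to use a fixed list of different radii. For $m,\sigma\in\Pos$, an \defn{$(m,\sigma)$-staggered cover} of $S\subseteq V(G)$ is a sequence $(z_1,\dots,z_m)$ of vertices, not necessarily distinct, such that
\[S\subseteq\bigcup_{i=1}^m N^{3i\sigma}(z_i).\]
A set with such a cover is $(m,3m\sigma)$-centred. The next lemma says that if there is one centre outside $X$ for each gate, then the gates and all the leaks can be absorbed without changing the list of radii.

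\begin{lemma}
\label{exchange}
Let $(z_1,\dots,z_m)$ be an $(m,\sigma)$-staggered cover of $S$, and let $X,Y\subseteq V(G)$ satisfy $\partial X\subseteq N^\sigma(Y)$. If $z_i\notin X$ for at least $|Y|$ indices $i$, then $(S\cap X)\cup N^\sigma(Y)$ has an $(m,\sigma)$-staggered cover.
\end{lemma}

\begin{proof}
We may assume that $n:=|Y|\geq1$. Choose $n$ balls of the cover whose centres are outside $X$. Let their radii be $\ell_1<\dots<\ell_n$, and let their centres be $x_1,\dots,x_n$ respectively. Set $\ell_0:=0$ and $\ell_{n+1}:=\ell_n+3\sigma$. So $\ell_{j+1}\geq\ell_j+3\sigma$ for each $j\in\{0,\dots,n\}$. For $y\in Y$, let
\[f(y):=\max_{1\leq j\leq n}\bigl(\ell_j-\dist(x_j,y)\bigr),\]
and let $g(y)$ be the least $j\in\{1,\dots,n+1\}$ with $\ell_j\geq f(y)+2\sigma$. This exists since $f(y)\leq\ell_n$.

Let $i\in\{0,\dots,n\}$ be minimum such that at most $i$ vertices $y\in Y$ have $g(y)\leq i+1$. (The value $n$ has this property.) By minimality, for each $j\in\{1,\dots,i\}$, at least $j$ vertices $y\in Y$ have $g(y)\leq j$. Hence there are distinct $y_1,\dots,y_i\in Y$ with $g(y_j)\leq j$ for each $j$, and every other $y\in Y$ has $g(y)\geq i+2$.

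For each $j\in\{1,\dots,i\}$, move the centre of the ball of radius $\ell_j$ from $x_j$ to $y_j$. Keep all other balls of the cover. We show that the new balls cover $(S\cap X)\cup N^\sigma(Y)$.

First consider $y\in Y$. If $y=y_j$ for some $j$, then $N^{\ell_j}(y_j)$ contains both $N^\sigma(y)$ and $N^{f(y)+2\sigma}(y)$. Otherwise $g(y)\geq i+2$, so $f(y)>\ell_{i+1}-2\sigma\geq\ell_i+\sigma$. The maximum defining $f(y)$ is then attained at some index $h>i$. The ball $N^{\ell_h}(x_h)$ was kept, and it contains $N^{\ell_i+\sigma}(y)$. In both cases, the new balls cover $N^\sigma(y)$, and they cover every vertex $v$ with
\begin{equation}
\label{leak}
\dist(y,v)\leq\min\{f(y)+2\sigma,\ \ell_i+\sigma\}.
\end{equation}

Now let $v\in S\cap X$ be in none of the kept balls. So $\dist(x_j,v)\leq\ell_j$ for some $j\leq i$. Since $x_j\notin X$, a shortest path from $x_j$ to $v$ contains a vertex $w\in\partial X$. Choose $y\in Y$ with $\dist(y,w)\leq\sigma$. Then $\dist(y,v)\leq\sigma+\ell_j-\dist(x_j,w)$. Since $\dist(x_j,w)\geq\max\{\dist(x_j,y)-\sigma,\,0\}$, inequality \eqref{leak} holds, so $v$ is covered.
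\end{proof}

The last paragraph is the leak estimate used in both \cite{Distel} and \cite{Abrishami}. The new point is the choice of $i$. It leaves a gap between the gates that receive a ball of their own and the gates that lie deep inside a kept ball.

\section{Proof Explanation}

The proof of \cref{unbreakableMain} follows the top-down plan of Cygan et al.~\cite{Cygan2019}. At each step we have a connected set $C$ and a staggered cover of $N(C)$. Call a side `small' if it contains at most half of the centres. Every separation has a small side. We want a bag that contains little of each small side, and such that each component left over lies within a small side. The first property makes the bag unbreakable. The second lets us apply \cref{exchange} and continue.

Classically, one deletes the maximal connected small sides and puts back their boundaries. This fails for balls. A gate can creep along a path in tiny steps, producing arbitrarily many maximal sides that overlap one another. We must therefore choose only a sparse selection of gates.

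\cref{sieve} does this in $k$ rounds. In each round we select as many maximal sides as possible that are disjoint and whose gates are far apart, and we `freeze' a neighbourhood of their gates. A selected side cannot lie strictly inside another side $A$. So if it has a gate deep in $A$, then it must pass a gate of $A$, and this can happen at most twice for each gate of $A$. On the other hand, each side that was not selected loses a gate. A ball at the edge of the frozen set could touch many disjoint sides at once, so we test disjointness outside the frozen set and maximality outside a slightly larger set. These two zones play a role similar to the `security' and `coverage' in \cite{Distel}.

For \cref{tutteMain} we cannot afford any spare balls, and we control the radii differently. We first pass to a coarse block for a much larger radius. Inside a block no single ball is a separator, so a counting argument, modelled on the submodularity of cuts, shows that the intersection of two overlapping sides is again a side with two gates. The radius triples, and the construction intersects unboundedly many sides. However, whether a set is covered by two balls can be tested, up to a factor of two, on triples of vertices. So we only ever need to intersect three sides. It remains to show that at each step either one new ball cuts $C$ in two, which gives a triangle, or overlapping sides can be merged with no increase in radius, which gives an inseparable bag.

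\section{Proofs}

\subsection{Unbreakable bags}

We begin with the lemma that selects the gates.

\begin{lemma}
\label{sieve}
Let $k,s\in\Pos$, and let $\scr A$ be a family of $(k,s)$-sides in a graph $G$. Then there exists $Z\subseteq V(G)$ such that:
\begin{enumerate}[label=(\alph*)]
    \item every component of $G-Z$ that meets some member of $\scr A$ is contained in some member of $\scr A$, and
    \item for every $A\in\scr A$, the set $(Z\cap A)\cup\partial A$ is $(3k^3,7ks)$-centred.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $A\in\scr A$, fix a set $\Gamma_A$ of at most $k$ gates. For $Z\subseteq V(G)$, a \defn{$Z$-piece} is a connected subset of $A\setminus Z$ for some $A\in\scr A$. It is \defn{maximal} if no other $Z$-piece contains it. Suppose that $Z\subseteq Z'$, that $D$ is a maximal $Z'$-piece, and that $C$ is a $Z$-piece containing $D$. Then
\begin{equation}
\label{pieces}
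N(D)\setminus Z'\subseteq N(C)\setminus Z,
\end{equation}
since a vertex of $N(D)\setminus Z'$ that lies in $C$ could be added to $D$.

Say that $Z$ has \defn{rank at most $j$} if $N(C)\setminus Z$ is $(j,s)$-centred for every maximal $Z$-piece $C$. If $C$ is a maximal $\emptyset$-piece and $C\subseteq A\in\scr A$, then $N(C)\subseteq\partial A$. So $\emptyset$ has rank at most $k$.

We now describe one round. Let $j\in\{1,\dots,k\}$, let $Z$ have rank at most $j$, and set $Z^+:=N^{2s}(Z)$. For each maximal $Z^+$-piece $D$, choose a maximal $Z$-piece $C_D\supseteq D$, and a set $Y_D$ of at most $j$ vertices with $N(C_D)\setminus Z\subseteq N^s(Y_D)$. By \eqref{pieces},
\begin{equation}
\label{gates}
N(D)\setminus Z^+\subseteq N(C_D)\setminus Z\subseteq N^s(Y_D).
\end{equation}
Call $D$ \defn{full} if $|Y_D|=j$ and $N^s(y)$ meets $N(D)\setminus Z^+$ for each $y\in Y_D$. A ball of radius $s$ that is not contained in $Z^+$ is disjoint from $Z$. In particular, if $D$ is full, then $N^s(Y_D)$ is disjoint from $Z$.

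Let $\scr D$ be a maximal family of full pieces such that, for all distinct $D,D'\in\scr D$,
\[C_D\cap C_{D'}=\emptyset\qquad\text{and}\qquad\dist(Y_D,Y_{D'})>4s.\]
The round outputs $F:=\bigcup_{D\in\scr D}Y_D$ and $Z':=N^{5s}(Z\cup F)$. Note that $Z^+\subseteq Z'$.

We first show that few of the selected gates lie deep in any one side.

\begin{claim}
\label{claimSparse}
For each $A\in\scr A$, we have $|(F\cap A)\setminus N^{2s}(\Gamma_A)|\leq2kj$.
\end{claim}

\begin{proofofclaim}
Let $D\in\scr D$, and suppose that some $p\in Y_D$ lies in $A\setminus N^{2s}(\Gamma_A)$. Then $N^s(p)$ is disjoint from $\partial A$, so it is contained in $A$. Since $D$ is full, there is a vertex $w\in N^s(p)$ in $N(D)\setminus Z^+$. The set $D\cup\{w\}$ is connected, avoids $Z^+$, and meets $A$. By the maximality of $D$, it is not contained in $A$. So it contains two vertices of $\partial A$, and hence $D$ meets $N^s(y)$ for some $y\in\Gamma_A$.

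As $D$ avoids $Z^+$, the ball $N^s(y)$ is disjoint from $Z$. It also meets $C_D$. So either $N^s(y)\subseteq C_D$, or $N^s(y)$ meets $N(C_D)\setminus Z$, in which case $\dist(y,Y_D)\leq2s$. By the choice of $\scr D$, for a fixed $y$ each alternative holds for at most one $D\in\scr D$. So there are at most $2k$ possibilities for $D$, and each has $|Y_D|=j$.
\end{proofofclaim}

We next show that the round makes progress.

\begin{claim}
\label{claimRank}
$Z'$ has rank at most $j-1$.
\end{claim}

\begin{proofofclaim}
Let $E$ be a maximal $Z'$-piece, and let $D$ be a maximal $Z^+$-piece containing $E$. By \eqref{pieces} and \eqref{gates}, $N(E)\setminus Z'\subseteq N(D)\setminus Z^+\subseteq N^s(Y_D)$. If $D$ is not full, then $j-1$ of these balls suffice. So assume that $D$ is full. It is enough to find $y\in Y_D$ such that $N^s(y)$ is disjoint from $N(E)\setminus Z'$.

If some $y\in Y_D$ has $\dist(y,F)\leq4s$, then $N^s(y)\subseteq Z'$ and we are done. So assume that $\dist(Y_D,F)>4s$. Then $D\notin\scr D$, and the maximality of $\scr D$ gives $D'\in\scr D$ with $C_D\cap C_{D'}\neq\emptyset$.

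Suppose that $C_{D'}\subseteq C_D$. Then $D'\subseteq C_D$. By \eqref{pieces} and \eqref{gates}, the nonempty set $N(D')\setminus Z^+$ lies in both $N^s(Y_D)$ and $N^s(Y_{D'})$. This contradicts $\dist(Y_D,F)>4s$.

So the connected set $C_{D'}$ contains a vertex of $N(C_D)$. This vertex is not in $Z$, so it lies in $N^s(y)$ for some $y\in Y_D$. The ball $N^s(y)$ is disjoint from $Z\cup N^s(Y_{D'})$, which contains $N(C_{D'})$. Hence $N^s(y)\subseteq C_{D'}$.

Now suppose that some $w\in N^s(y)$ lies in $N(E)\setminus Z'$. The connected set $E\cup\{w\}$ meets $C_{D'}$ and avoids $Z'\supseteq N(C_{D'})$. So it is contained in $C_{D'}$, and is therefore a $Z'$-piece. This contradicts the maximality of $E$. Thus $y$ is as required.
\end{proofofclaim}

Start from the empty set, and perform rounds with $j=k,k-1,\dots,1$. Let $Z$ be the final set, and let $F^*$ be the union of the sets $F$ output by the rounds. Then $Z\subseteq N^{5ks}(F^*)$.

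By \cref{claimRank}, $Z$ has rank at most $0$. That is, every maximal $Z$-piece is a component of $G-Z$. For $A\in\scr A$, each vertex of $A\setminus Z$ lies in a maximal $Z$-piece. This proves (a).

Fix $A\in\scr A$, and let $F_A:=(F^*\cap A)\setminus N^{2s}(\Gamma_A)$. By \cref{claimSparse}, $|F_A\cup\Gamma_A|\leq k^2(k+1)+k\leq3k^3$. Each $v\in Z\cap A$ is within distance $5ks$ of some $p\in F^*$. If $p\in A$, then $p\in F_A\cup N^{2s}(\Gamma_A)$. If $p\notin A$, then $v$ is within distance $5ks$ of $\partial A\subseteq N^s(\Gamma_A)$. Hence $(Z\cap A)\cup\partial A\subseteq N^{7ks}(F_A\cup\Gamma_A)$, which proves (b).
\end{proof}

We can now prove the theorem for general $k$.

\begin{proof}[Proof of \cref{unbreakableMain}]
Let $n:=3k^3+1$, $m:=2n$ and $\sigma:=14kr$. So $m\leq8k^3$ and $3m\sigma\leq R$. Let $\scr R$ be the family of connected sets $C$ such that $N(C)$ has an $(m,\sigma)$-staggered cover. Every component of $G$ is in $\scr R$. We apply \cref{topDown} to $G$ with $W_0:=\emptyset$. The adhesion sets will then be $(8k^3,R)$-centred, so it remains to choose the sets $W_C$ and check the bags.

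Fix $C\in\scr R$, a vertex $v\in C$, and an $(m,\sigma)$-staggered cover $(z_1,\dots,z_m)$ of $N(C)$. Let $\scr A$ be the family of all $(k,2r)$-sides that contain $z_i$ for at most $n$ indices $i$. Let $Z$ be given by \cref{sieve} with $s:=2r$. Let $U$ be the union of those components of $G-Z$ that are contained in a member of $\scr A$, and set
\[W_C:=(C\setminus U)\cup\{v\}.\]

Let $Q$ be a component of $G[C\setminus W_C]$. Then $Q$ lies in a component of $G-Z$ that is contained in $U$ and in some $A\in\scr A$. So each vertex of $N(Q)\setminus Z$ is in $U$, and therefore $N(Q)\subseteq N(C)\cup Z\cup\{v\}$. Also $N(Q)\subseteq A\cup\partial A$. By \cref{sieve}(b), there is a set $Y$ of at most $n$ vertices with $(Z\cap A)\cup\partial A\cup\{v\}\subseteq N^\sigma(Y)$. Thus
\[N(Q)\subseteq(N(C)\cap A)\cup N^\sigma(Y).\]
At least $n$ indices $i$ have $z_i\notin A$. By \cref{exchange} (with $S:=N(C)$ and $X:=A$), $Q\in\scr R$.

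Finally, let $(V_1,V_2)$ be a $(k,r)$-separation. The sets $V_1\setminus V_2$ and $V_2\setminus V_1$ are disjoint $(k,2r)$-sides, so one of them is in $\scr A$. Say $A:=V_1\setminus V_2\in\scr A$. By \cref{sieve}(a), $A\subseteq U\cup Z$. Hence
\[(N(C)\cup W_C)\cap V_1\subseteq N(C)\cup(Z\cap A)\cup\{v\}\cup(V_1\cap V_2).\]
This set is covered by $m+n+k\leq13k^3$ balls of radius $R$.
\end{proof}

\subsection{The Tutte decomposition}

We need \cref{known} in the following explicit form. The result is that of \cite{AG,BBCPP}. For completeness we include a proof, which uses the well-known partition into breadth-first layers (see \cite{DG}).

\begin{lemma}
\label{blocks}
Let $\lambda\in\Pos$. Every connected graph $G$ has a tree-decomposition with $(1,3\lambda)$-centred adhesion sets such that, for every $(1,\lambda)$-side $X$, no bag meets both $\inn_{3\lambda}(X)$ and $\inn_{3\lambda}(\co X)$.
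\end{lemma}

\begin{proof}
Fix $o\in V(G)$, and let $h(v):=\dist(o,v)$. Let $\scr R$ consist of the components $C$ of the graphs $G[\{v:h(v)>i\}]$, over all integers $i\geq-1$, for which $N(C)$ is $(1,3\lambda)$-centred. So $V(G)\in\scr R$. Any two members of $\scr R$ are nested, or are disjoint with no edge between them. For $C\in\scr R$, let $W_C$ be obtained from $C$ by deleting all members of $\scr R$ properly contained in $C$. The components of $G[C\setminus W_C]$ are the maximal such members, and $W_C\neq\emptyset$ as $C$ is connected. Apply \cref{topDown} with $W_0:=\emptyset$.

Let $\partial X\subseteq N^\lambda(y)$, where by symmetry $o\notin X$. Set $i:=h(y)+\lambda$, so that $i-2\lambda\leq h\leq i$ on $\partial X$. Suppose that a bag $N(C)\cup W_C$ contains some $u\in\inn_{3\lambda}(X)$. A shortest path from $u$ to $o$ meets $\partial X$ at distance at least $3\lambda$ from $u$, so $h(u)>i$. Let $Q$ be the component of $G[\{v:h(v)>i\}]$ containing $u$. Since $Q$ avoids $\partial X$, we have $Q\cup N(Q)\subseteq X$. Each $w\in N(Q)$ has $h(w)=i$, so a shortest path from $w$ to $o$ meets $\partial X$ within $2\lambda$ steps. Thus $N(Q)\subseteq N^{3\lambda}(y)$, and $Q\in\scr R$.

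Since $u\in Q\cap(N(C)\cup W_C)$, the set $Q$ is neither disjoint from $C$ nor properly contained in $C$. Hence $C\subseteq Q$, and the bag is contained in $X$.
\end{proof}

The main work is to decompose one bag of this decomposition. For the rest of the paper, fix $r\in\Pos$ and set
\[\rho:=6r,\qquad\lambda:=15\rho,\qquad\ell:=3\lambda=45\rho,\qquad R:=2300r.\]
Note that $8\ell+18\rho\leq R$.

\begin{lemma}
\label{insideBlock}
Let $G$ be a connected graph. Let $B\subseteq V(G)$ be such that, for every $(1,\lambda)$-side $X$, the set $B$ does not meet both $\inn_\ell(X)$ and $\inn_\ell(\co X)$. Let $H$ be the graph with vertex set $B$ in which distinct vertices are adjacent whenever their distance in $G$ is at most $2\ell$. Then $H$ has a tree-decomposition in which every adhesion set is $(2,R)$-centred in $G$, and every bag is $(2,r,R)$-inseparable or $(3,R)$-centred in $G$.
\end{lemma}

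\begin{proof}
Call $X\subseteq V(G)$ \defn{heavy} if $B$ meets $\inn_\ell(X)$, and \defn{essential} if both $X$ and $\co X$ are heavy. Every superset of a heavy set is heavy. The hypothesis says that
\begin{equation}
\label{twoConn}
\text{the boundary of an essential set is not $(1,\lambda)$-centred.}
\end{equation}

We start by describing how two sides can meet. Let $s\in\Pos$ with $5s\leq\lambda$, and let $A,A'$ be $(2,s)$-sides, each with two chosen gates. A gate $x$ of $A$ \defn{clashes} with a gate $x'$ of $A'$ if $\dist(x,x')\leq2s$. If $x$ clashes with no gate of $A'$, then $N^s(x)$ avoids $\partial A'$. In this case $x$ is \defn{inner} (for $A'$) if $N^s(x)\subseteq A'$, and \defn{outer} (for $A'$) if $N^s(x)\subseteq\co{A'}$. The gates of $A'$ are classified symmetrically.

If $x$ is inner, then all vertices of $N^s(x)$ and all of their neighbours lie in $A'$. So $N^s(x)$ avoids $\partial(A\cup A')$ and $\partial(A\setminus A')$. Similarly, if $x$ is outer, then $N^s(x)$ avoids $\partial(A\cap A')$ and $\partial(A'\setminus A)$. This gives the first three of the following facts.
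\begin{enumerate}[label=(G\arabic*),leftmargin=3.5em]
    \item\label{Gcap} $\partial(A\cap A')$ lies within distance $s$ of the inner gates and the clashing gates.
    \item\label{Gcup} $\partial(A\cup A')$ lies within distance $s$ of the outer gates and the clashing gates.
    \item\label{Gdiff} $\partial(A\setminus A')$ lies within distance $s$ of the outer gates of $A$, the inner gates of $A'$, and the clashing gates.
    \item\label{Gess} If $A'$ is essential, then its gates are at distance more than $4s$, and each is within distance $s$ of $\partial A'$. Hence every gate $x$ of $A$ with $N^{4s}(x)\subseteq A'$ is inner.
\end{enumerate}
The last fact follows from \eqref{twoConn}.

\begin{claim}
\label{claimCorner}
Suppose that $A\cap A'$ and $\co{A\cup A'}$ are heavy. Then the number of clashing pairs plus the number of inner gates is exactly $2$, and $A\cap A'$ is a $(2,3s)$-side.
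\end{claim}

\begin{proofofclaim}
The sets $A$, $A'$, $A\cap A'$ and $A\cup A'$ are all essential. By \ref{Gess}, each gate is in at most one clashing pair. So if there are $c$ clashing pairs, $i$ inner gates and $e$ outer gates, then $2c+i+e=4$. The two balls of a clashing pair lie in one ball of radius $3s$. By \ref{Gcap} and \ref{Gcup}, $A\cap A'$ is a $(c+i,3s)$-side and $A\cup A'$ is a $(c+e,3s)$-side. By \eqref{twoConn}, $c+i\geq2$ and $c+e\geq2$. Hence equality holds in both.
\end{proofofclaim}

From now on, $s=\rho$ unless stated otherwise.

If $B$ is $(2,r,R)$-inseparable, then a single bag suffices. So by \cref{witness}, we may assume that there is a $(2,2r)$-side $X_0$ such that $B$ meets both $\inn_{4\ell}(X_0)$ and $\inn_{4\ell}(\co{X_0})$. Let
\[W_0:=B\setminus\bigl(\inn_\ell(X_0)\cup\inn_\ell(\co{X_0})\bigr).\]
Then $W_0\subseteq N^\ell(\partial X_0)$, so $W_0$ is $(2,R)$-centred. The $\ell$-interiors of two disjoint sets are at distance more than $2\ell$, so no edge of $H$ joins them. In particular, each component of $H-W_0$ lies in $\inn_\ell(X_0)$ or in $\inn_\ell(\co{X_0})$. We will apply \cref{topDown} to $H$ and $W_0$. We describe the members of $\scr R$ that lie in $X_0$. Those in $\co{X_0}$ are defined and treated symmetrically.

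Fix $o\in B\cap\inn_{4\ell}(\co{X_0})$. Let $\scr A$ be the family of all $(2,\rho)$-sides contained in $X_0$, each with a fixed choice of gates. Because of $o$, every subset of $X_0$ has a heavy complement. A \defn{region} is a set $C\subseteq B$, connected in $H$, for which there is a family $\scr F\subseteq\scr A$ with $X_0\in\scr F$ such that:
\begin{enumerate}[label=(R\arabic*),leftmargin=3.5em]
    \item\label{Rin} $C\subseteq\inn_\ell(A)$ for every $A\in\scr F$, and
    \item\label{Rout} for each $u\in N_H(C)$, there exists $A\in\scr F$ with $u\notin\inn_{4\ell}(A)$.
\end{enumerate}
Each component of $H-W_0$ that lies in $X_0$ is a region, with $\scr F:=\{X_0\}$. The family $\scr F$ may be arbitrarily large, but this does not affect the adhesion sets.

\begin{claim}
\label{claimAdhesion}
For every region $C$, the set $N_H(C)$ is $(2,R)$-centred.
\end{claim}

\begin{proofofclaim}
Let $u_1,u_2,u_3\in N_H(C)$, and let $A_1,A_2,A_3\in\scr F$ be given by \ref{Rout}. By \ref{Rin}, the set $I:=A_1\cap A_2\cap A_3$ is heavy and contains $C$. Applying \cref{claimCorner} with $s:=\rho$ and then with $s:=3\rho$ shows that $I$ is a $(2,9\rho)$-side. Each ball $N^{4\ell}(u_i)$ meets both $C$ and $\co I$, so it meets $\partial I$. Hence two of $u_1,u_2,u_3$ are within distance $4\ell+9\rho$ of the same gate of $I$, and so within distance $R$ of each other. Therefore a maximal subset of $N_H(C)$ with pairwise distances greater than $R$ has at most two elements. The claim follows.
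\end{proofofclaim}

Fix a region $C$ and a corresponding family $\scr F$. It remains to find a nonempty set $W_C\subseteq C$ such that every component of $H[C\setminus W_C]$ is a region, and such that $N_H(C)\cup W_C$ is $(2,r,R)$-inseparable or $(3,R)$-centred.

Call a set $A$ \defn{proper} if $A\in\scr A$ and $C\not\subseteq\inn_\ell(A)$. Say that $C$ \defn{splits} if there are disjoint proper sets $A_1,A_2$ and a vertex $y$ such that $C\subseteq\inn_\ell(A_1\cup A_2)$, and every edge of $G$ between $A_1$ and $A_2$ has an end in $N^\rho(y)$.

First suppose that $C$ splits, and let $W_C:=C\setminus(\inn_\ell(A_1)\cup\inn_\ell(A_2))$. Each component $Q$ of $H[C\setminus W_C]$ lies in $\inn_\ell(A_i)$ for some $i$. Since $N_H(Q)\subseteq N_H(C)\cup W_C$, the family $\scr F\cup\{A_i\}$ shows that $Q$ is a region. As $A_i$ is proper, $Q\neq C$, and so $W_C\neq\emptyset$. For each $w\in W_C$, the ball $N^\ell(w)$ contains an edge between $A_1$ and $A_2$. So $W_C\subseteq N^{\ell+\rho}(y)$. By \cref{claimAdhesion}, $N_H(C)\cup W_C$ is $(3,R)$-centred, as required.

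We may now assume that $C$ does not split. This has two consequences.

\begin{claim}
\label{claimNoOuter}
Let $A\in\scr F$, and let $X$ be a $(2,\rho)$-side such that $C$ meets both $\inn_\ell(X)$ and $\inn_\ell(\co X)$. Then no gate of $X$ is outer for $A$.
\end{claim}

\begin{proofofclaim}
Let $x,y$ be the gates of $X$, and suppose that $x$ is outer. Then any clashing gate of $A$ clashes with $y$. By \ref{Rin}, both $A\cap X$ and $A\setminus X$ are essential. If $A$ had no inner gate, then $\partial(A\cap X)\subseteq N^{3\rho}(y)$ by \ref{Gcap}, contrary to \eqref{twoConn}. So $A$ has an inner gate $a$. Likewise, by \ref{Gdiff}, $A$ has an outer gate $b$. Hence no gates clash, and
\[\partial(A\cap X)\subseteq N^\rho(\{a,y\})\qquad\text{and}\qquad\partial(A\setminus X)\subseteq N^\rho(\{b,y\}).\]
So $A\cap X$ and $A\setminus X$ are in $\scr A$, and they are proper since $C$ meets both. An edge between them has its ends in $A\cap\partial X$, which is contained in $N^\rho(y)$ as $x$ is outer. Thus $C$ splits, a contradiction.
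\end{proofofclaim}

\begin{claim}
\label{claimUnion}
Let $A_1,A_2$ be heavy proper sets, each having a gate that is inner for the other. Then $A_1\cup A_2$ is proper.
\end{claim}

\begin{proofofclaim}
Let $x_i,y_i$ be the gates of $A_i$, where $x_i$ is inner. By \ref{Gcup}, $\partial(A_1\cup A_2)\subseteq N^\rho(\{y_1,y_2\})$, so $A_1\cup A_2\in\scr A$. This set is essential. By \eqref{twoConn} and \ref{Gcup}, $y_1$ and $y_2$ do not clash with each other, and neither is inner. As $x_1$ and $x_2$ clash with nothing, both $y_1$ and $y_2$ are outer.

By \ref{Gdiff}, $\partial(A_2\setminus A_1)\subseteq N^\rho(\{x_1,y_2\})$. So $A_2\setminus A_1$ is in $\scr A$, and it is proper since $A_2$ is. An edge between $A_1$ and $A_2\setminus A_1$ has an end in $A_2\cap\partial A_1$, which is contained in $N^\rho(x_1)$ as $y_1$ is outer. Since $C$ does not split, it follows that $C\not\subseteq\inn_\ell(A_1\cup A_2)$.
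\end{proofofclaim}

Let $W_C$ be the set of vertices in $C$ that lie in $\inn_{4\ell}(A)$ for no proper set $A$. The key step is to show that a single proper set accounts for a whole component of what remains.

\begin{claim}
\label{claimOneSide}
For each component $Q$ of $H[C\setminus W_C]$, there is a proper set $A$ with $Q\subseteq\inn_\ell(A)$.
\end{claim}

\begin{proofofclaim}
Choose a proper set $A$ that maximises $|Q\cap\inn_\ell(A)|$ and, subject to this, maximises $|A|$. Let $P:=Q\cap\inn_\ell(A)$. Every vertex of $Q$ is in the $4\ell$-interior of a proper set, so $P\neq\emptyset$ and $A$ is essential. Moreover, no proper set strictly contains $A$.

Consider a gate $z$ of $A$ and a vertex $w\in P$ with $\dist(w,z)\leq3\ell+\rho$. Let $A_z$ be a proper set with $w\in\inn_{4\ell}(A_z)$, and let $z^*$ be the other gate of $A$. We show that
\begin{equation}
\label{exposed}
N^{6\rho}(z)\subseteq A_z,\qquad z^*\text{ clashes with a gate of }A_z,\qquad\partial(A\setminus A_z)\subseteq N^{3\rho}(z^*).
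\end{equation}
The first statement holds since $7\rho\leq\ell$. By \ref{Gess}, it implies that $z$ is inner for $A_z$, and that $A_z\not\subseteq A$. The set $A\cap A_z$ is heavy because of $w$, so \cref{claimCorner} applies to $A$ and $A_z$.

If $z^*$ is inner, then both gates of $A_z$ are outer, so $\partial(A\setminus A_z)=\emptyset$ by \ref{Gdiff}. As $G$ is connected, $A\setminus A_z=\emptyset$. So $A_z$ strictly contains $A$, a contradiction. If $z^*$ is outer, then no gates clash, so $A_z$ has an inner gate. By \cref{claimUnion}, $A\cup A_z$ is a proper set strictly containing $A$, again a contradiction. Hence $z^*$ clashes. By \cref{claimCorner}, $z$ is then the only inner gate, and \ref{Gdiff} gives the last statement of \eqref{exposed}.

Now suppose that $P\neq Q$. Then $H$ has an edge $pq$ with $p\in P$ and $q\in Q\setminus P$. The ball $N^{3\ell}(p)$ contains $N^\ell(q)$, so it meets both $A$ and $\co A$. Hence some gate $y$ of $A$ has $\dist(p,y)\leq3\ell+\rho$. Let $x$ be the other gate of $A$, and let $A_y$ be as above (with $(z,w):=(y,p)$).

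We have $q\in\inn_\ell(A_y)$. By the choice of $A$, there is therefore a vertex $p'\in P\setminus\inn_\ell(A_y)$. So $N^\ell(p')$ meets $A\setminus A_y$. By \eqref{exposed} and \eqref{twoConn}, $A\setminus A_y$ is not heavy, so it does not contain $N^\ell(p')$. Hence $N^\ell(p')$ meets $\partial(A\setminus A_y)$, and $\dist(p',x)\leq\ell+3\rho$. Let $A_x$ be as above (with $(z,w):=(x,p')$).

By \eqref{exposed}, $A_y$ has a gate within distance $2\rho$ of $x$, and $N^{6\rho}(x)\subseteq A_x$. By \ref{Gess}, this gate is inner for $A_x$. Symmetrically, $A_x$ has a gate that is inner for $A_y$. By \cref{claimUnion}, $A_x\cup A_y$ is proper.

Let $M:=(A\setminus A_x)\cap(A\setminus A_y)$. By \eqref{exposed}, $\partial M\subseteq N^{3\rho}(\{x,y\})$, while $M$ is disjoint from $N^{6\rho}(\{x,y\})$. So $M$ contains no vertex of $\partial M$. As $G$ is connected, $M=\emptyset$. Thus $A_x\cup A_y$ contains $A$, and strictly so since $A_y\not\subseteq A$. This contradiction shows that $P=Q$.
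\end{proofofclaim}

Let $Q$ and $A$ be as in \cref{claimOneSide}. We have $N_H(Q)\subseteq N_H(C)\cup W_C$, and $W_C$ avoids $\inn_{4\ell}(A)$. So the family $\scr F\cup\{A\}$ shows that $Q$ is a region. As $A$ is proper, $Q\neq C$, and so $W_C\neq\emptyset$. It remains only to check the bag.

\begin{claim}
\label{claimInseparable}
$N_H(C)\cup W_C$ is $(2,r,R)$-inseparable.
\end{claim}

\begin{proofofclaim}
Suppose not. By \cref{witness}, there is a $(2,2r)$-side $X$ such that $N_H(C)\cup W_C$ meets both $\inn_{5\ell}(X)$ and $\inn_{5\ell}(\co X)$. Every vertex of $N_H(C)$ is within distance $2\ell$ of $C$. So $C$ meets both $\inn_\ell(X)$ and $\inn_\ell(\co X)$, and \cref{claimNoOuter} applies to $X$.

In particular, each gate of $X$ lies in $X_0$ or clashes with a gate of $X_0$. By \ref{Gess}, $\partial X\subseteq N^{5\rho}(X_0)$. Hence $N^\ell(o)$ avoids $\partial X$. Replacing $X$ by $\co X$ if necessary, we may assume that $o\in\inn_\ell(\co X)$. Then for each $A\in\scr F$, both $X\cap A$ and $\co{X\cup A}$ are heavy.

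Let $u\in(N_H(C)\cup W_C)\cap\inn_{5\ell}(X)$. Suppose that $u\notin\inn_{4\ell}(A)$ for some $A\in\scr F$. Then $N^{4\ell}(u)$ meets both $C\subseteq A$ and $\co A$. So some gate $a$ of $A$ has $\dist(u,a)\leq4\ell+\rho$. Thus $N^{4\rho}(a)\subseteq X$, and $a$ is inner for $X$ by \ref{Gess}. By \cref{claimNoOuter}, each of the two gates of $X$ is inner or clashing. So the number of clashing pairs plus the number of inner gates is at least $3$, contrary to \cref{claimCorner}.

Hence $u\in\inn_{4\ell}(A)$ for every $A\in\scr F$. By \ref{Rout}, $u\notin N_H(C)$, so $u\in W_C$. Since $X_0\in\scr F$, we also have $u\in\inn_{4\ell}(X\cap X_0)$. By \cref{claimCorner} (with $s:=2r$), $X\cap X_0$ is a $(2,\rho)$-side. It is proper because $C$ meets $\co X$. This contradicts the definition of $W_C$.
\end{proofofclaim}

Let $\scr R$ consist of the regions in $X_0$ and the regions in $\co{X_0}$. The lemma now follows from \cref{topDown} and \cref{claimAdhesion}.
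\end{proof}

\begin{proof}[Proof of \cref{tutteMain}]
A $(k,r)$-separation of a graph restricts to a $(k,r)$-separation of each component. So we may treat the components separately, and assume that the graph $G$ is connected. Take the tree-decomposition $(B_t:t\in V(T))$ given by \cref{blocks}. Apply \cref{insideBlock} to each bag $B_t$. This gives a tree-decomposition of a graph $H_t$ with vertex set $B_t$ that contains $G[B_t]$.

For each $tt'\in E(T)$, any two vertices of $B_t\cap B_{t'}$ are at distance at most $6\lambda=2\ell$. So $B_t\cap B_{t'}$ is a clique in both $H_t$ and $H_{t'}$, and is therefore contained in a bag of each of their decompositions. Join the corresponding two nodes by an edge. Doing this for every edge of $T$ produces a tree-decomposition of $G$.

The adhesion sets of the new edges are the sets $B_t\cap B_{t'}$, which are $(1,R)$-centred. Together with \cref{insideBlock}, this gives the first and third properties. Each bag is contained in some $B_t$, and is thus $(1,r,R)$-inseparable by \cref{witness,blocks}.
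\end{proof}

\end{document}
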